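# The Optimal Rate of Reconstruction with List-Decoding from Tandem Duplications of Varying Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal rate of codes for tandem duplications whose lengths are chosen by the channel. Suppose that a $q$-ary string of length $n$ undergoes $t=o(n)$ duplications, each of length at most $K$, where $K$ may be infinite. The decoder receives $N=q^{o(n)}$ distinct reads and must return fewer than $m$ candidates. We prove that the minimum redundancy is
$$\min\Big\{n,\ \frac tm\log_q\min\{K,n\}\Big\}+o(n),$$
for every fixed alphabet and any dependence of $K$ and $m$ on $n$. The formula still holds if some of the errors are substitutions. In particular, unique decoding from $\tau n/\log_q n$ duplications of unrestricted length has capacity exactly $\max\{0,1-\tau/2\}$.

## I. Introduction

Data stored in the DNA of a living organism is exposed to mutations. One of these is the tandem duplication, which inserts a copy of a segment next to the original. Jain, Farnoud, Schwartz and Bruck [2] introduced codes for this noise in the context of in-vivo storage.

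When all duplications have the same length, a discrete derivative turns them into insertions of zeros, and much is known [2]–[4]. Yehezkeally and Schwartz observed that replication supplies many noisy reads, and applied Levenshtein's reconstruction model [5] to this uniform noise [7]. In [1] they added list-decoding, following Yaakobi and Bruck [6]. They found the trade-off between minimum distance, list size and number of reads, for a fixed number of errors.

Uniform noise was offered in [1] as a step towards two more realistic models: duplications of varying length, and duplications mixed with substitutions. Varying lengths remove the structure on which the uniform analysis rests. Once all lengths up to four are allowed, a string over three or more letters may have several duplication roots [2]. With no bound on the length, the output may be exponentially long.

This paper finds the trade-off between rate, number of errors, list size and number of reads in both models, for any sublinear number of errors.

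Section II describes the result and its relation to earlier work, and Section III gives definitions and the formal statement. Section IV proves the upper bound on the rate. Section V develops tools for the lower bound, which is proved for fixed list sizes in Section VI and for growing list sizes in Section VII.

## II. Related works and main contribution

For a fixed number $t$ of duplications of one fixed length, the optimal redundancy is $t\log_q n+O(1)$ [3], [4]. Rate bounds for linearly many duplications of length one appear in [12].

For varying lengths, optimal rates are known for an unlimited number of duplications of length at most two [2] or three [8]. Codes for such short duplications together with a few edits are given in [9]. Longer duplications have been handled when there is a single error [10], or when the errors are disjoint or of equal length [11]. To our knowledge, the optimal rate for a growing number of duplications of unrestricted length was not known, nor was the order of magnitude of the number correctable at positive rate.

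Our main result (Theorem 2) is that for $t=o(n)$ errors, duplication lengths at most $K$, and lists of size less than $m$, the optimal rate is
$$R=\max\Big\{0,\ 1-\frac{t\log_q\min\{K,n\}}{mn}\Big\}+o(1).$$
This has four consequences.

1. With unrestricted lengths, unique decoding at positive rate has a sharp threshold at $t\sim 2n/\log_q n$.
2. With a constant bound $K$, the largest fraction of errors uniquely correctable at rate $R\in(0,1)$ is asymptotic to $2(1-R)/\log_q K$ as $K\to\infty$.
3. At a given rate, the number of correctable errors is proportional to $m$. Lists of logarithmic size handle any $o(n)$ duplications at rate $1-o(1)$.
4. Subexponentially many reads do not increase the rate, and allowing substitutions among the errors does not decrease it.

For the upper bound, the channel builds a dictionary and uses it to spell out other code-words, about $\log_q\min\{K,n\}$ letters per duplication. Each such duplication leaves debris. To reach a common output, a code-word must spell out its $m-1$ rivals and also reproduce the debris that they leave when spelling it. This accounts for the factor $m$.

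The main work is to show that this cost is unavoidable. We describe $m$ confusable strings by following their $m$ derivations together, from left to right. Although these contain up to $mt$ duplications, only about $t$ of them need an expensive pointer.

Several ingredients have precedents. Our dictionary is in the spirit of Lempel and Ziv [15], and the creation of prescribed factors by duplications was studied in [14]. Alon, Bruck, Farnoud and Jain [13] used the fact that a duplication creates few new factors of a given length. We also use the logarithmic tree potential of Sleator and Tarjan [16], and region growing as in Awerbuch [17].

Our codes are obtained by random selection, and efficient constructions remain open. The $o(n)$ term in the redundancy is not determined here, so the result does not resolve the case of a fixed number of errors.

## III. Preliminaries

Fix an alphabet $\Sigma$ of size $q\ge2$. Logarithms are to base $q$, and a *factor* is a contiguous substring. Let $K\in\{1,2,\dots\}\cup\{\infty\}$, and write
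$$k=\min\{K,n\}.$$
A *step* is either a duplication $aub\to auub$ with $1\le|u|\le K$, or a substitution $aub\to au'b$ with $|u|=|u'|=1$. A *derivation* is a sequence of steps. Let $D^t(x)$ be the set of strings derivable from $x$ in at most $t$ steps. A tuple $(x_1,\dots,x_m)$ is *confusable* if $\bigcap_iD^t(x_i)\ne\emptyset$.

**Definition 1.** The *uncertainty* $N_t(m,C)$ of $C\subseteq\Sigma^n$ is the maximum of $|\bigcap_{i=1}^mD^t(x_i)|$ over distinct $x_1,\dots,x_m\in C$, or zero if $|C|<m$. The *optimal rate* is
$$R(n,t,K,m,N)=\frac1n\log\max\{|C|:N_t(m,C)<N\}.$$

Thus $N_t(m,C)<N$ means that any $N$ distinct reads are consistent with fewer than $m$ code-words. Ordinary error correction is the case $m=2$, $N=1$.

**Theorem 2.** *Let $t$, $K$, $m\ge2$ and $N\ge1$ depend arbitrarily on $n$, subject to $t=o(n)$ and $\log N=o(n)$. Then*
$$R(n,t,K,m,N)=\max\Big\{0,\ 1-\frac{t\log k}{mn}\Big\}+o(1).$$
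*The same holds if substitutions are not allowed.*

**Corollary 3.** *For every $\varepsilon>0$ there is $\delta_0>0$ with the following property. For all $\delta\le\delta_0$, all finite $K$ and all $m\ge2$, every limit point of $R(n,\lfloor\delta n\rfloor,K,m,1)$ is within $\varepsilon$ of $\max\{0,1-(\delta\log K)/m\}$.*

*Proof.* Otherwise, take counterexamples with $\delta\to0$ and $n$ growing sufficiently fast. They contradict Theorem 2. ∎

The lower bound reduces to counting confusable tuples.

**Lemma 4.** *Let $U\subseteq\Sigma^n$ with $|U|\ge q^n/2$, and let $B$ be the number of confusable tuples in $U^m$. Then*
$$R(n,t,K,m,1)\ge1-\frac{\log B-n}{(m-1)n}-O(1/n).$$

*Proof.* Note that $B\ge|U|$. Keep each string of $U$ independently with probability $\pi=(|U|/2B)^{1/(m-1)}$. Then remove one string from each surviving confusable tuple of distinct strings. In expectation at least $\pi|U|-\pi^mB=\pi|U|/2$ strings remain. ∎

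We count tuples by giving them $q$-ary *descriptions*, from which a decoder knowing the parameters can recover them. The *cost* of a description is its length. We use three standard facts.

- A subset of size $o(n)$ of a set of size $O(n)$ costs $o(n)$. Hence so does a union of $o(n)$ intervals in $\{1,\dots,n\}$.
- A positive integer $r$ costs $2\log r+O(1)$.
- An ordered forest with $O(n)$ roots and $o(n)$ other vertices costs $o(n)$. Indeed, it is determined by its sequence of out-degrees in preorder, which sums to $o(n)$.

## IV. An upper bound on the rate

This section uses duplications only.

**Lemma 5.** *Let $v$ be a concatenation of $r$ factors of a string $\Delta$. Then $r$ duplications of length at most $|\Delta|+|v|$ turn $\Delta$ into a string with prefix $\Delta v$. Symmetrically, one can obtain the suffix $v\Delta$.*

*Proof.* Write $v=v_1\cdots v_r$. Suppose that the current string begins with $\Delta v_1\cdots v_{j-1}$, and that $\Delta=av_jb$. Duplicating $v_jbv_1\cdots v_{j-1}$ gives the prefix $\Delta v_1\cdots v_j$. ∎

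**Lemma 6.** *Let $y_i=Pu_iS$, $1\le i\le m$, have length $w$. Suppose that every letter of every $y_i$ occurs in both $P$ and $S$. Then, for every integer $\lambda\ge1$, some string is derivable from each $y_i$ by at most*
$$mw/\lambda+2\lambda q^\lambda+3m$$
*duplications, each of length at most $w+\lambda q^\lambda$.*

*Proof.* Let $\Delta$ be the concatenation of all strings of length $\lambda$ over the letters of $P$. Apply Lemma 5 to $P$ and to $S$, spelling $\Delta$ one letter at a time. In $2|\Delta|$ steps this turns $y_i$ into $G\Delta y_i\Delta G'$, where $G$ and $G'$ do not depend on $i$.

By Lemma 5 again, $\lceil w/\lambda\rceil$ steps turn $\Delta$ into a string $E_j$ with prefix $\Delta y_j$. Duplicating this prefix gives $F_j=\Delta y_jE_j$.

From $\Delta y_i\Delta$, use $m-1$ steps to obtain $\Delta^{i-1}(\Delta y_i\Delta)\Delta^{m-i}$. Turn the copy of $\Delta$ immediately after $y_i$ into $E_i$, and turn the $m-1$ outer copies into the strings $F_j$, $j\ne i$. The result is $F_1\cdots F_m$ for every $i$. In total we used $2|\Delta|+m\lceil w/\lambda\rceil+2(m-1)$ steps. ∎

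The next lemma supplies the hypothesis on letters for arbitrary code-words.

**Lemma 7.** *Let $\rho\ge2$ be an integer, $g=q\rho^2$, and let $y$ have length divisible by $\rho^g$. Cut $y$ into $\rho^s$ equal blocks, and each block into $\rho$ equal sub-blocks. Call a block good if each of its sub-blocks contains all its letters. For some $0\le s<g$, at least a fraction $1-1/\rho$ of the blocks are good.*

*Proof.* Let $a_s$ be the average number of distinct letters in a block. Since $q\ge a_0\ge\dots\ge a_g\ge1$, some $s<g$ satisfies $a_s-a_{s+1}\le\rho^{-2}$. This difference is at least $1/\rho$ times the fraction of blocks that are not good. ∎

**Theorem 8.** *The upper bound in Theorem 2 holds, even without substitutions.*

*Proof.* Passing to a subsequence, assume that $t\log k/(mn)\to\theta\in[0,\infty]$. The case $\theta=0$ is trivial. Otherwise $t=o(n)$ implies $k\to\infty$ and $m=o(\log k)$.

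Fix $0<\theta'<\min\{1,\theta\}$ and an integer $\rho\ge5$. With $g=q\rho^2$, put
$$w=\rho^g\lceil k/\log k\rceil,\qquad\lambda=\lfloor\log k-4\log\log k\rfloor,\qquad b=\lfloor\theta'n/w\rfloor.$$
For large $n$ we have $\lambda q^\lambda\le k/\log^3k$ and $w+\lambda q^\lambda\le k$.

Cut $b$ pieces of length $w$ from the beginning of each code-word, and apply Lemma 7 to each piece. The *type* of the code-word records, for each piece, the value of $s$ and the set of good blocks. There are $q^{O(b)}=q^{o(n)}$ types. Call a position *free* if it lies in a good block, outside its first and last sub-blocks. At least $(1-3/\rho)bw$ positions are free.

Suppose that $\log|C|\ge n-(1-4/\rho)\theta'n$. By the pigeonhole principle, $m$ distinct code-words have the same type and agree outside the free positions. Apply Lemma 6 to each good block. This derives a common string from all $m$ code-words in at most
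$$b\big(mw/\lambda+\rho^g(2\lambda q^\lambda+3m)\big)=(1+o(1))\,\theta'mn/\log k$$
steps. Hence $3r$ steps remain, for some $r=\Omega(n/\log k)$.

The common string contains two adjacent distinct letters $ef$. In at most $r$ steps, double this factor until its length exceeds $k$. Another $r$ duplications, of length $2\lfloor k/2\rfloor$, produce a factor $(ef)^p$ with $p\ge rk/3$. Finally, duplicate any $r$ of its $p$ letters $e$. This gives
$$\binom pr\ge(k/3)^r=q^{\Omega(n)}\ge N$$
distinct common outputs, so $N_t(m,C)\ge N$. Letting $\rho\to\infty$ and $\theta'\to\min\{1,\theta\}$ completes the proof. ∎

## V. Tracing and grouping

Consider a derivation $x=z^0,z^1,\dots,z^{t'}=z$. For the step under discussion we write $z^{s-1}=aub$, as in Section III.

We regard a string as a row of *cells* holding letters. In a duplication, the second copy of $u$ consists of new cells. Cells are never removed or reordered, so every cell of every $z^s$ is identified with a position of $z$. We compare cells by these positions. The *time* of a duplication is the position in $z$ of its first new cell.

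The *preimage* of a new cell of $z^s$ is the cell from which it was copied. Every other cell is its own preimage. The preimage of an interval of $z^s$ is the smallest interval of $z^{s-1}$ containing the preimages of its cells. The *trace* of an interval is the sequence consisting of it and its iterated preimages.

An interval of $z^s$ *meets* step $s$ if it contains cells of both copies of $u$, or the substituted cell in the case of a substitution. An *edit* of a string is a duplication, a substitution, or the deletion of a factor. The following properties of an interval $I$ are immediate.

- **(P1)** If $I$ does not meet the step, its preimage spells the same string.
- **(P2)** If $I$ meets the step, its preimage contains $u$ and has length at most $\max\{|I|,|u|\}$. At most three edits recover the string of $I$ from that of its preimage.
- **(P3)** The last cell of the preimage is no later than the last cell of $I$.

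The *$\ell$-flanks* of a duplication are two intervals of $z^{s-1}$: the last $\ell$ cells of $au$ and the first $\ell$ cells of $ub$. Its *$\ell$-window* is their concatenation. For a substitution, take the last $\ell$ cells of $a$ and the first $\ell$ cells of $b$, and place the new letter between them. Here and below, intervals are truncated at the ends of the string. An interval of length at most $\ell$ that meets a step spells a factor of its $\ell$-window.

We also need to follow an interval forwards.

**Lemma 9.** *For every interval $I$ of $x$, there is an interval $\tilde I$ of $z$ with the same last cell whose string is derivable from that of $I$. The number of steps needed is at most the number of steps whose $u$ lies between the first and last cells of $I$, inclusive. If $I$ is a prefix, so is $\tilde I$.*

*Proof.* Update the interval step by step. A substitution leaves its cells unchanged. For a duplication there are three cases.

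If $u$ ends at or after the last cell, keep the interval. If $u$ lies inside the interval and ends earlier, apply the duplication within it. Otherwise the interval lies in $ub$ and ends in $b$, and we take its copy in the suffix $ub$ of $auub$.

The last cell never changes and the first cell never moves left. The third case does not occur for a prefix. ∎

The next lemma lets a pointer cost about $\log k$ rather than $\log n$. It is trivial for $K=\infty$, so a reader interested only in unrestricted lengths may assume throughout that there is one group and one zone.

Suppose that we are given a family of intervals of $z$, called *queries*. An *item* is a query or a step. A step is represented by the interval $u$ of $z^{s-1}$, extended by $k$ cells on both sides.

**Lemma 10.** *Let $k\to\infty$, and let $\omega\to\infty$ be an integer with $\omega=k^{o(1)}$. Suppose that there are $T\le n$ items, that queries have length at most $k$, and that at most $\omega$ queries end at any cell.*

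*Then there are $O(n/k)$ disjoint groups of items, each with a base that is an interval of some $z^s$. There is also a set of $O(T/\omega)$ exceptional items, which includes all ungrouped items. They have the following properties.*

1. *All group sizes and base lengths are at most $k^{1+o(1)}$. Some bases, called blocks, partition $x$. The other bases, called extra, have total length $O(T/\omega)$.*
2. *The trace of a non-exceptional item reaches a subinterval of the base of its group. Every step that it meets before then belongs to that group.*
3. *The string $z$ can be cut into $O(n/k)$ zones, each assigned to at most one group, so that every non-exceptional query ends in a zone of its own group.*
4. *The layout costs $o(n)$. It consists of the positions of the blocks, the strings of the extra bases, and the sequence of groups assigned to the zones.*

The proof is in the Appendix.

## VI. Lists of fixed size

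Throughout this section $m\ge2$ and $\tau>0$ are fixed, $k\to\infty$, and
$$t=\lceil\tau n/\log k\rceil,\qquad\kappa=\lceil3\log k\rceil.$$

An index of $x\in\Sigma^n$ is *ambiguous* if the factor of length $\kappa$ starting there also starts at another index within distance $k$. Let $\mathrm{Typ}^n$ be the set of strings with at most $n/k$ ambiguous indices. In a uniformly random string, an index is ambiguous with probability at most $2kq^{-\kappa}\le2/k^2$. By Markov's inequality, $|\mathrm{Typ}^n|\ge(1-2/k)q^n$.

**Theorem 11.** *The number of confusable tuples in $(\mathrm{Typ}^n)^m$ is at most $q^{\,n+\frac{m-1}m\tau n+o(n)}$.*

For each such tuple fix a common output $z$, and a derivation of $z$ from each $x_i$ in at most $t$ steps. Let $A_i$ be the set of positions of $z$ that are cells of $x_i$ in derivation $i$. Put
$$A=\bigcap_iA_i,\qquad c=|A|.$$
We give two descriptions of the tuple. The first is short when $c$ is large, and the second when $c$ is small.

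**Lemma 12.** *The cells of $A$ in all the $x_i$, together with their indices and letters, can be described at cost $c+o(n)$. Consequently the tuple has a description of cost $c+m(n-c)+o(n)$.*

*Proof.* Each $A_i$ is a union of at most $t+1$ intervals, so $A$ occupies $O(t)$ intervals of each $x_i$. Specify these intervals and the $c$ letters of $z$ on $A$. Then specify the at most $mt$ corrections caused by substitutions. For the second claim, write out all remaining letters. ∎

**Lemma 13.** *For every fixed integer $h\ge2$, the tuple has a description of cost $c+\tau n+O(n/h)+o(n)$.*

*Proof.* Implied constants may depend on $h$, except in the terms $O(n/h)$ and $O(t/h)$.

**1) Scales and witnesses.** Put $M=h2^{2h+3}$. A *scale* is one of the $h$ triples
$$\ell_0=\kappa M^s,\qquad\ell_1=h2^{h+1}\ell_0,\qquad\ell_2=2^{h+2}\ell_1=M\ell_0,\qquad0\le s<h.$$
All these lengths are $O(\log k)$. Given a scale, a duplication is *long* if $|u|\ge\ell_2$. All other steps are *short*.

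For a long duplication $j$, let $\gamma_j$, $V_j$ and $W_j$ be its $\ell_0$-, $\ell_1$- and $\ell_2$-windows. Write $W_j=\alpha_j\beta_j$, where the flanks $\alpha_j$ and $\beta_j$ are a suffix and a prefix of $u$.

Run each derivation forwards while maintaining disjoint *marked* intervals. If $u$ lies inside a marked interval, we say that the step *hits* it, and we apply the step within it. An interval is unmarked at its $(h+1)$-st hit.

For any other duplication, write $u=u'u''$ so that the cut splits no marked interval. The new string is
$$au'\cdot u''u'\cdot u''b,$$
and we keep the old marks in its two outer factors. If the duplication is long, choose $|u'|,|u''|\ge\ell_1$. This is possible because marked intervals have length at most $2^{h+1}\ell_1=\ell_2/2$. Then $V_j$ occurs at the junction inside $u''u'$, and we mark it.

If this interval is still marked in $z$, call it the *witness* $\tilde V_j$. Its string is derived from $V_j$ in at most $h$ steps. Its trace passes through the earlier forms of the marked interval and meets $j$. A step hits at most one marked interval, so all but $mt/h$ long duplications have witnesses.

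**2) Segments.** Cut each $A_i\setminus A$ into $O(t)$ intervals of $z$, called *segments*, such that:

- each segment has length at most $\kappa$;
- each segment is contained in or disjoint from each $A_{i'}$;
- no duplication has its time in a segment, except possibly at the first cell.

For a segment $\sigma$ of $x_i$, let $y_\sigma$ be the interval of $x_i$ of length $2\kappa$ that ends with $\sigma$. *Discard* $\sigma$ if $y_\sigma$ does not exist, if it starts at an ambiguous index, or if more than $h$ steps of derivation $i$ have their $u$ between its first and last cells.

In the last condition, a given step is counted only by segments ending within $2\kappa$ consecutive indices of $x_i$. These segments have total length at most $3\kappa$. The discarded segments therefore have total length at most
$$3\kappa mt/h+O(\kappa n/k)=O(n/h)+o(n).$$

For every other segment, Lemma 9 gives an interval $\tilde y_\sigma$ of $z$. It ends at the last cell of $\sigma$, is derived from $y_\sigma$ in at most $h$ steps, and has length at most $2^{h+1}\kappa\le\ell_2$.

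**3) Groups.** Apply Lemma 10 to each derivation, with $\omega=\lceil\log^2k\rceil$. In each application the queries are all the $\tilde y_\sigma$ and all the witnesses, from all derivations and all scales. There are $O(t)$ queries, and $O(1)$ end at any cell.

Take the common refinement of the $m$ partitions into zones. Refine it further so that each zone contains at most $k$ cells of each $A_i$. There are still $O(n/k)$ zones. The layouts, the refinement, and the number of cells of each $A_i$ in each zone together cost $o(n)$.

Let $\Gamma=k^{1+o(1)}$, with $\Gamma\ge k$, bound the group sizes. Call a group *wide* if it has more than $\omega\Gamma/k$ zones. There are $O(n/(\omega\Gamma))$ wide groups, containing $O(n/\omega)=o(t)$ items. A zone of a known group that is not wide can be specified at cost $o(\log k)$.

A query is *regular* if, in all $m$ derivations, it is non-exceptional and its group is not wide. All but $o(t)$ queries are regular. Discard also the segments whose queries are not regular. Their total length is $o(n)$.

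**4) Choice of scale.** For a non-exceptional duplication $j$, let $\nu_j(\ell)$ count the non-exceptional duplications in its group whose $u$ has the same prefix of length $\ell$ as that of $j$. If $|u|<\ell$, this prefix means all of $u$. The function $\nu_j$ is non-increasing, with values in $[1,\Gamma]$. Define $\nu'_j$ likewise for suffixes.

Summed over the $h$ scales, the quantity
$$\sum_j\Big(\log\frac{\nu_j(\ell_0)}{\nu_j(\ell_2)}+\log\frac{\nu'_j(\ell_0)}{\nu'_j(\ell_2)}\Big)$$
telescopes to at most $2mt\log\Gamma$. Fix from now on a scale for which it is $O(n/h)$.

In each group, consider the flanks $\beta_j$ of the non-exceptional long duplications. Among those with a given prefix of length $\ell_0$, rank the distinct strings by decreasing frequency. The rank of $\beta_j$ is at most $\nu_j(\ell_0)/\nu_j(\ell_2)$. Rank the $\alpha_j$ in the same way, using suffixes. All the ranks together cost $O(n/h)+o(n)$.

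**5) Few duplications are costly.** A non-exceptional long duplication $j$ is *linked* if it has a regular witness that belongs to the group of $j$.

All but $mt/h+o(t)$ long duplications are linked. To see this, consider a regular witness $\tilde V_j$ in the derivation of $j$. By Lemma 10(2), it belongs to the group of $j$ unless its trace reaches an extra base before meeting $j$. In that case the base contains the marked interval. Marked intervals are disjoint, and the extra bases have total length $o(t)$, so this happens $o(t)$ times.

Order the long duplications of all derivations by time, breaking ties by the index of the derivation. A linked duplication $j$ is *cheap* if $\gamma_j$ can be obtained by at most $2h+4$ edits from either

- its own flank $\alpha_j$, or
- the window $W_{j'}$ of an earlier linked duplication $j'$, where $\tilde V_j$ and $\tilde V_{j'}$ belong to the same group of derivation 1.

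All other non-exceptional long duplications are *costly*. We claim that
$$\#\{\text{costly duplications}\}\le t+O(t/h)+o(t).\tag{1}$$

Let $j$ be linked and costly. Apply Lemma 9 to the derivation of $\tilde V_j$ from $V_j$ and to the central interval $\gamma_j$. We obtain a factor $\tilde\gamma$ of $\tilde V_j$, derived from $\gamma_j$ in at most $h$ steps and followed by at least $\ell_1-\ell_0$ cells. Its length satisfies
$$2\ell_0\le|\tilde\gamma|\le2^{h+1}\ell_0=\ell_1/h.$$

By the prefix case of Lemma 9, the first $\ell_1$ letters of $\tilde V_j$ form a prefix of a string derived from the left half of $V_j$ in at most $h$ steps. Suppose that $\tilde\gamma$ occurred within them. We could then trim $\alpha_j$ to that left half, apply these steps, trim to $\tilde\gamma$, and undo at most $h$ steps to obtain $\gamma_j$. This would make $j$ cheap. So the first occurrence of $\tilde\gamma$ in $\tilde V_j$ ends after position $\ell_1$.

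It follows that at least $(1-1/h)\ell_1$ intervals of length $\ell_1$ in $\tilde V_j$ contain this first occurrence. They spell distinct strings, because $\tilde\gamma$ first occurs in them at different offsets.

Now let $j'$ be an earlier linked duplication whose witness is in the same group of derivation 1. The string $\tilde\gamma$ does not occur in $\tilde V_{j'}$, since otherwise the same procedure would recover $\gamma_j$ from $W_{j'}$. Thus, within a group of derivation 1, each linked costly duplication contributes at least $(1-1/h)\ell_1$ new factors of length $\ell_1$.

On the other hand, trace any such factor in derivation 1. By (P1) and Lemma 10(2), it either occurs in the base of the group or is spelled by an interval meeting a step of the group. At most $\ell_1$ intervals of length $\ell_1$ meet a given step, and the bases have total length at most $2n$. Summing over the groups, the number of linked costly duplications is at most
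$$\frac{2n+t\ell_1}{(1-1/h)\ell_1}=t+O(t/h),$$
where we used $\ell_1\ge h\kappa$. This proves (1).

**6) Sources.** We shall trace the following $O(t)$ intervals:

- the two flanks of each non-exceptional long duplication, in its own derivation;
- each $\tilde y_\sigma$ with $\sigma$ not discarded, in a derivation $i'$ with $A_{i'}\cap\sigma=\emptyset$.

Such an $i'$ exists because $\sigma$ is disjoint from $A$.

Sample each short step independently with probability $\pi=(\log k)^{-1/2}$. Follow each trace until it meets a long duplication, meets a sampled step, or reaches the base of its group. Its *source* is the $\ell_2$-window of that step, or the base, respectively. By Lemma 10(2), the source belongs to the same group. By (P2), the traced interval never becomes longer than $\ell_2$, so it ends as a factor of the source.

A trace passes through at most $1/\pi$ short steps in expectation. Each needs at most three edits, and an edit costs $O(\log\log k)$. The expected total cost of these edits and of writing out the sampled windows is
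$$O(t\pi^{-1}\log\log k)+O(\pi t\log k)=o(n).$$
Fix a sample whose cost is at most this expectation.

**7) The description.** First write out:

- the scale, and the layouts and zone data of part 3;
- the data on $A$ from Lemma 12;
- the discarded segments, with their positions;
- group by group, the $\ell_2$-windows of sampled steps and of exceptional long duplications.

This costs $c+O(n/h)+o(n)$.

The rest is a labelled forest. Its roots are the cells of all bases and the windows just written out. A child of a base cell refers to a factor starting at that cell. The forest has $O(t)$ other vertices, of four kinds, and each label records its kind.

- **A flank $\alpha_j$ or $\beta_j$.** Its parent is its source. Its label specifies the factor of the source, the edits recovering the flank, its side and its rank.
- **A string $y_\sigma$.** Its parent is the source of $\tilde y_\sigma$. Its label specifies the factor of the source, the edits recovering $\tilde y_\sigma$ and then $y_\sigma$, the string $x_i$ containing $\sigma$, and the zone in which $\sigma$ ends.
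- **A costly window $W_j$.** Its parent is $\alpha_j$. Its label gives the index of $\beta_j$, in preorder, among the right-flank vertices of the group. This costs $(1+o(1))\log k$.
- **A cheap window $W_j$.** Its parent is the string $\alpha_j$ or $W_{j'}$ from the definition of cheapness. Its label gives the edits producing $\gamma_j$ and the ranks of both flanks. If the parent is $W_{j'}$, the label also gives the derivation of $j$ and the zones in which $\tilde V_{j'}$ and $\tilde V_j$ end.

In the last case, the first zone is specified within the group of $j'$. The second is specified within the group of derivation 1 to which the first zone is assigned. Neither group is wide, and the second zone determines the group of $j$. Every other vertex has the same group as its parent. So the decoder knows the group of every vertex.

By (P3), a long duplication that is the source of a flank of $j$ has smaller time than $j$. Hence the parent relation has no cycles.

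The shape of the forest costs $o(n)$. The ranks, each written at most twice, cost $O(n/h)+o(n)$. By (1), the costly labels cost $\tau n+O(n/h)+o(n)$. All other label data cost $o(n)$. The total is as claimed.

**8) Decoding.** The decoder repeatedly applies whichever of the following rules is available.

- It computes a flank or a string $y_\sigma$ once the required factor of the source is known.
- It computes a costly window once both flanks are known.
- For a cheap window, it first computes $\gamma_j$ from the parent. This gives the last $\ell_0$ letters of $\alpha_j$ and the first $\ell_0$ letters of $\beta_j$. Any computed flank of the same group and side, with these letters and the specified rank, equals the required flank.
- The zone of a computed $y_\sigma$ confines its starting index in $x_i$ to at most $k$ consecutive values. If its first $\kappa$ letters match known letters of $x_i$ at one of these indices, the decoder writes $y_\sigma$ there. This is correct because the true starting index is not ambiguous.

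We show by induction on $p$ that the decoder learns all letters of the $x_i$ in cells at positions at most $p$, and all window vertices of time at most $p$.

First take the non-exceptional long duplications of time $p$, in order. Their flanks end before $p$. By (P3), the required factors of their sources are known by induction. Hence the flanks are computed, and then the windows.

Next suppose that $p\in A_i$. If $p$ lies in $A$ or in a discarded segment, its letter is known. Otherwise it lies in a segment $\sigma=[p_0,p_1]$ whose query was traced in a derivation $i'$. By (P3), that trace uses only cells at positions at most $p_1$. No cell of $x_{i'}$ lies in $\sigma$, and no duplication has time in $(p_0,p_1]$. So the required factor of the source is already known, and $y_\sigma$ is computed. Its first $\kappa$ letters precede $\sigma$ and are known, so the last rule reveals $\sigma$.

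The decoder therefore recovers the entire tuple. ∎

*Proof of Theorem 11.* The shorter of the two descriptions costs at most their weighted average,
$$\frac1m\big(c+m(n-c)\big)+\frac{m-1}m(c+\tau n)+O(n/h)+o(n).$$
The terms in $c$ cancel, leaving $n+\frac{m-1}m\tau n+O(n/h)+o(n)$. Since $h$ is arbitrary, the theorem follows. ∎

## VII. Lists of growing size

When $m\to\infty$, the difference between $m$ and $m-1$ no longer matters. However, $t$ may now be almost linear, so we cannot afford a cost of $\log\log k$ per step in every derivation. The next lemma avoids this cost.

**Lemma 14.** *Let $z\in D^t(x)$, and cut $x$ into $r$ nonempty pieces of length at most $\lambda$. Then there is a factorization $z=z_1\cdots z_r$ in which all but at most $t$ parts equal the corresponding pieces of $x$, and*
$$\sum_{v=1}^r\log|z_v|\le r\log\lambda+O(r+t).$$

*Proof.* We maintain a factorization along the derivation. A substitution alters one part and no lengths. A duplication can be realized by inserting a cyclic shift of $u$ into any one part that intersects $u$. It remains to choose this part.

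For a binary search tree on $\{1,\dots,r\}$, let $S_v$ be the total length of the parts in the subtree of $v$. Let $\Phi$ be the minimum of $\sum_v\log S_v$ over all such trees. Always $\sum_v\log|z_v|\le\Phi$, and a balanced tree shows that initially $\Phi\le r\log\lambda+O(r)$.

In a minimizing tree, let $p,v,w$ be a vertex, its child and its grandchild. We claim that $S_w\le S_p/2$.

If the two edges have the same direction, rotate $v$ above $p$. This replaces the term $S_v$ by at most $S_p-S_w$, so minimality gives $S_w\le S_v\le S_p-S_w$. Otherwise, bring $w$ to the top by a double rotation. This replaces $S_v,S_w$ by two numbers of sum at most $S_p$, so $S_w^2\le S_vS_w\le S_p^2/4$.

The parts intersecting $u$ are consecutive. Choose the one, $v$, nearest to the root. Its subtree contains all of them, so $|u|\le S_v$. Inserting into this part increases $\Phi$ by at most
$$\sum_{j\ge0}\log\big(1+2^{-\lfloor j/2\rfloor}\big)=O(1).$$
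Summing over the steps proves the lemma. ∎

**Theorem 15.** *Let $k\to\infty$, $2\le m\le\log k$ and $t=o(n)$. The number of confusable tuples in $(\Sigma^n)^m$ is at most $q^{\,n+(1+o(1))t\log k+o(mn)}$.*

*Proof.* We may assume that $t\ge n/\log^2k$. Put $\lambda=\lceil\sqrt{n/t}\,\rceil$ and $r=\lceil n/\lambda\rceil$. Fix a common output $z$, and apply Lemma 14 to each $x_i$ with $i\ge2$. Each factorization satisfies $\sum_v\log|z_v|\le\eta n$, where $\eta\to0$ depends only on $n$ and $t$.

In each factorization, at most $\sqrt\eta\,n/\log k$ parts are longer than $\lambda k^{\sqrt\eta}$, and all of these are altered parts. Omit them, and divide the remaining parts into *runs* of at most $\lceil\log^2k\rceil$ consecutive parts. This can be done with $o(n/\log k)$ runs, each of length at most
$$\ell=\lceil\lambda k^{\sqrt\eta}\rceil\lceil\log^2k\rceil=k^{o(1)}.$$

Apply Lemma 10 to derivation 1, with all the runs as queries and $\omega=\ell^2$. Write out $x_1$, the layout, the exceptional runs and, group by group, the $\ell$-windows of the exceptional steps. This costs $n+o(n)$.

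By (P1) and Lemma 10(2), each $\ell$-flank of a non-exceptional step is a factor of its base or of the window of an earlier step in its group. Form a forest as in Section VI, attaching each such window to a location of its left flank. An empty flank is attached to any cell of the base.

The label gives offsets, lengths and any substituted letter, at cost $O(\log\ell)$. It also gives a location of the right flank among the $k^{1+o(1)}$ positions in the base and windows of the group. All these windows are thus described at cost $(1+o(1))t\log k+o(n)$.

Finally, consider $i\ge2$. Specify the lengths of the parts, which parts are altered, and the original pieces of $x_i$ for those parts. This costs $O(\eta n+r+t\lambda)=o(n)$. Specify also which runs are exceptional and how many runs end in each zone, again at cost $o(n)$.

The group of every non-exceptional run is now known. The run is a factor of a base or window of that group, so it can be specified at cost $O(\log k)$. These pointers cost $o(n)$ in total, and they reveal all unaltered pieces of $x_i$. ∎

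*Proof of Theorem 2.* Theorem 8 gives the upper bound. For the lower bound it suffices to take $N=1$ and to allow substitutions. Passing to a subsequence, assume that $t\log k/(mn)\to\theta<1$, and that each of $k$ and $m$ is either constant or tends to infinity.

If $k$ is constant, increase $K$ so slowly that $k\to\infty$ while $t\log k=o(n)$. Wherever $m>\log k$, decrease $m$ to $\lfloor\log k\rfloor$. These changes cannot increase the optimal rate, and they preserve $\theta$ because $t=o(n)$.

If $m\to\infty$, Theorem 15 and Lemma 4 give rate at least $1-\theta-o(1)$.

If $m$ is constant, fix any $\tau>m\theta$. Theorem 11 and Lemma 4, with $U=\mathrm{Typ}^n$, give rate at least $1-\tau/m-o(1)$. Letting $\tau$ decrease to $m\theta$ completes the proof. ∎

## Appendix: Proof of Lemma 10

If $K\ge n/100$, take one group, with base $x$, and one zone. Otherwise $k=K$. Put $H=3K$, which bounds the length of every item.

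**Images.** Let $J=[p,p']$ be an interval of $z^{s-1}$ of length at least $H$, with indices taken in that string. If step $s$ duplicates $u=[e,e']$, define the *image* of $J$ in $z^s$ as
$$\big[\,p+|u|\mathbf 1_{p>e},\ \ p'+|u|\mathbf 1_{p'\ge e'}\,\big].$$
Under a substitution the image is $J$. The image is at least as long as $J$, and its preimage is $J$.

An item is *under* $J$ if it is contained in $J$ or in an iterated image of $J$. Let $J^{+r}$ denote $J$ extended by $rH$ cells on both sides. We use two facts.

**(a)** If $J$ is covered by subintervals with consecutive overlaps of at least $H$ cells, then every item under $J$ is under one of them. Indeed, both endpoint maps are monotone, so the images again form such a cover.

**(b)** The trace of an item under $J$ reaches a subinterval of $J$. Conversely, an item whose trace intersects $J$ is under $J^{+1}$. For the converse, apply (a) to the whole string. Cover it by $J^{+1}$ and by the parts before and after $J$, omitting either part if it has fewer than $H$ cells.

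**Extra bases.** Process the strings $z^s$ in decreasing order of $s$. The *load* of an interval is the number of currently ungrouped items under it. Put $Q=\omega^3H$.

While some interval $J$ of length $2H$ in $z^s$ has load at least $Q$, choose $0\le r<\omega^2$ such that
$$\operatorname{load}(J^{+(2r+2)})\le(1+1/\omega)\operatorname{load}(J^{+2r}).\tag{2}$$
Declare exceptional the ungrouped items that are under $J^{+(2r+2)}$ but not under $J^{+2r}$. Then form a group with base $J^{+(2r+1)}$, consisting of all ungrouped items under it.

To see that $r$ exists, we first show that intervals of length $2H$ in the string being processed always have load at most $3Q$. In $z$ their load is at most $2H\omega$. In an earlier string, the image of such an interval is covered, as in (a), by two intervals of length $2H$. Both have load below $Q$, and only one new item has appeared.

By (a), intervals of length $O(\omega^2H)$ therefore have load $O(\omega^2Q)$. If (2) failed for every $r$, such a load would be at least $(1+1/\omega)^{\omega^2}Q\ge2^\omega Q$, which is impossible for large $\omega$.

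Each of these groups has between $Q$ and $O(\omega^2Q)$ items. Hence there are at most $T/Q$ of them, and their bases have total length $O(T/\omega)$. By (2), they create at most $T/\omega$ exceptional items.

**Blocks.** After processing $z^0=x$, divide it into consecutive pieces of length $4H$, ignoring the remainder. Some residue class of pieces modulo $\omega$ has total load at most $T/\omega$. Declare the ungrouped items under these pieces exceptional, and cut $x$ at their midpoints.

The resulting blocks have lengths between $2H$ and $O(\omega H)$. Each is the base of the group of remaining items under it. By (b), the trace of a remaining non-exceptional item avoids the $H$ cells on either side of every cut. Hence that item is under a block, and so is every item whose trace intersects its trace in $x$. In particular, all ungrouped items are exceptional. This proves part 1.

**Closure.** Suppose that a group is formed in $z^s$, that the traces of two previously ungrouped items intersect in $z^s$, and that exactly one of them enters the group. Then both are exceptional.

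For a block this was just shown. For an extra base, (b) shows that the item left out is under $J^{+(2r+2)}$. It also shows that the item taken is not under $J^{+2r}$.

Now let the trace of a non-exceptional item meet step $s$ before reaching its base. By (P2), its trace intersects the trace of that step in $z^{s-1}$, and therefore in every earlier string. So the first group to take either of them takes both. This proves part 2.

**Zones.** Colour each cell of $z$ by the first group formed whose base has an iterated image containing that cell, if there is one. Cut $z$ at the endpoints of these images. This gives $O(n/k)$ zones, each monochromatic or uncoloured.

A query that intersects the image of a base formed before its own is exceptional, by (b) and the disjointness of the blocks. Thus every cell of a non-exceptional query has the colour of its group. This proves part 3.

Two colours cannot occur in the pattern $G,G',G,G'$, since the image of the earlier base is an interval. The colours therefore form a noncrossing partition of the coloured zones. There are at most $4^Z$ noncrossing partitions of $Z$ points [18].

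The images of the blocks occur in their original order. So $O(n/k)$ further symbols identify the uncoloured zones, the colours that belong to blocks, and the blocks to which they belong. List the extra bases in order of first appearance of their colours, followed by those whose colours do not appear. The total cost is $O(n/k+T/\omega+\log n)=o(n)$, which proves part 4. ∎
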